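# Sharp Spin Waves in Quantum Antiferromagnets at Large Coordination Number

Claude

*Autonomous unpublished manuscript*

## Abstract

Kleine, Uhrig and Müller-Hartmann expanded the spin wave dispersion of the hypercubic Heisenberg antiferromagnet to second order in the inverse coordination number $1/Z$ and found that only the velocity is renormalised. We prove that the expansion exists to all orders and locates a true spectral line. At fixed spin $S$, and uniformly in the wave vector, this line is narrower than any power of $1/Z$. We obtain the third order in closed form for all $S$. For $S=1/2$ it adds $[1/8+3/(8+\gamma^2)]/Z^3$ to the factor multiplying $\sqrt{1-\gamma^2}$, so the shape of the dispersion changes. A dispersion along the zone boundary first appears in order $1/Z^4$, and we determine it.

PACS: 75.10.Jm, 75.30.Ds

Most of what is known about the spin wave dispersion of the Heisenberg antiferromagnet in $d\ge2$ dimensions rests on expansions with uncontrolled errors. The $1/S$ series has been carried through first [1] and second order [2], and its third order has been integrated numerically on the square lattice [3]. Long series about the Ising limit exist for $d=2,3$ [4]. Rigorous methods give Néel order [5] and upper bounds on excitation energies [6]. These bounds do not show that the spectral weight forms a line.

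For the physically interesting small spins, $1/Z=1/(2d)$ is a natural expansion parameter. Kleine, Uhrig and Müller-Hartmann [7] used the projection method to obtain

$$\omega(\mathbf k)=\sqrt{1-\gamma^2(\mathbf k)}\left[1+\frac1{4SZ}+\frac3{16SZ^2}+\mathcal O(Z^{-3})\right], \tag{1}$$

where $\gamma=d^{-1}\sum_i\cos k_i$. This showed that the mean-field velocity of Krüger and Schuck [8] is not exact for all $d$. They expected higher orders to change the shape of the dispersion. Expansions in $1/d$ have since been applied to doped antiferromagnets [9] and coupled dimers [10], and the leading large-$Z$ limit has been established rigorously for lattice bosons [11].

Two questions remain. Does the series describe the actual spectrum of the gapless model, and where do the changes of shape occur? In this Letter we answer the first to all orders. We then calculate the full third order and the part of the fourth order that varies along the zone boundary.

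We consider the isotropic model

$$H=\frac1{SZ}\sum_{\langle a,b\rangle}\mathbf S_a\cdot\mathbf S_b \tag{2}$$

on a periodic hypercubic lattice with even side length, $N$ sites and sublattices $A$ and $B$. Put $t=1/Z$, and let $\Gamma_{xy}=t$ for neighbours and $0$ otherwise. We write $\gamma_m=d^{-1}\sum_i\cos mk_i$ and $\varepsilon=\sqrt{1-\gamma^2}$, with $\mathbf k$ in the magnetic zone $\gamma\geq0$. Let $\sigma=+1$ on $A$ and $-1$ on $B$, and set $n_x=S-\sigma S^z_x$ and $H_{\rm MF}=\sum_xn_x$. Then

$$H_\lambda=\lambda H+(1-\lambda)H_{\rm MF}=H_{\rm MF}+\lambda H_1+\text{const}$$

is proportional to the antiferromagnet in a staggered field $h=(1-\lambda)/\lambda$.

Let $\Phi$ be any ground state of $H_\lambda$, and let $K=H_\lambda-E_0$ have eigenstates $|\nu\rangle$ with energies $\omega_\nu$. Let $A_1,A_2$ be the sums $\sqrt{2/N}\sum_xe^{i\mathbf k\cdot x}S_x^-$ over the two sublattices. The energy-weighted transverse structure factor is the positive measure

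$$\mu_{\mathbf k}=\sum_{i,\nu}\omega_\nu\left(|\langle\nu|A_i|\Phi\rangle|^2+|\langle\nu|A_i^\dagger|\Phi\rangle|^2\right)\delta_{\omega_\nu}. \tag{3}$$

Throughout, $Z$ is large. Constants depend on $S$ and on the orders considered, but not on $Z$, $\mathbf k$, $N$, $\lambda$ or the positions of sites.

**Theorem.** *There are bounded rational functions $w_j$ of finitely many $\gamma_m$, independent of $d$, with the following property. For every $n$, put $\Omega_n=\sum_{j<n}w_jt^j$. In the upper limit $N\to\infty$ followed by $h\downarrow0$,*

$$\int_{\omega\le2}\left(\omega^2-\Omega_n(\mathbf k)\right)^2d\mu_{\mathbf k}\le Ct^{2n},\qquad \mu_{\mathbf k}(\omega>2)\le Ct^2, \tag{4}$$

*and the total weight is $4S+\mathcal O(t)$.*

The proof analyses the perturbation series in $\lambda$, bounds the fluctuations of the true ground state, and then connects the two.

For the series we use the Dyson–Maleev representation [12]

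$$\sigma S^-=\sqrt{2S}\,\bar u,\qquad \sigma S^+=\sqrt{2S}\,(u-\bar uu^2/2S),\qquad \sigma S^z=S-\bar uu .$$

Here $(\bar u,u)=(a^\dagger,a)$ on $A$ and $-(b,b^\dagger)$ on $B$, and products are normal ordered. It reproduces every Néel expectation of a product of spins, and hence every Taylor coefficient in $\lambda$. With $\nabla u=u_a-u_b$, we have $H=H_0+V/S+\text{const}$, where

$$H_0=t\sum_{\langle a,b\rangle}(\bar u_a-\bar u_b)\nabla u,\qquad V=\frac t2\sum_{\langle a,b\rangle}\bar u_a\bar u_b(\nabla u)^2. \tag{5}$$

The diagrams consist of on-site lines $\theta(\sigma\tau)e^{-|\tau|}$, hops $\lambda\Gamma$ and quartic vertices. As a series in $\lambda$, the susceptibility is

$$\chi(z)=\int\frac{d\mu_{\mathbf k}}{\omega^2-z^2}=2S\,{\rm tr}\,[(1+\Lambda)G]=\frac{\mathcal N}{\mathcal D}, \tag{6}$$

with $G^{-1}=1-z\sigma-\lambda\Gamma+\Sigma$ and $\mathcal D=\det G^{-1}$. These are $2\times2$ matrices in the sublattice index. $\Sigma$ is the self-energy, and $\Lambda$ is the one-particle irreducible vertex generated by the cubic part of $S^+$. Their diagrams have four properties.

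(i) *A diagram with $\ell$ loops is $\mathcal O(t^\ell)$,* as stated in [7]. Regard a quartic vertex as two nodes joined by an edge $\Gamma$, and a line with $m$ hops as an edge $\Gamma^m$. Each node carries one $\bar u$. A cycle of edges with $m=0$ is therefore directed, and vanishes because of the step functions. Hence these edges can be included in a spanning tree. The sums along the tree give $1$, and each of the other $\ell$ edges is at most $t$.

Moreover, no line is a bridge and $\Gamma^m_{xy}\le Ct^{m/2}$. So a diagram containing a line with $m$ hops is $\mathcal O(t^{m/2})$. Consequently the coefficients of $\lambda^j$ in $\mathcal N$ and $\mathcal D$ are $\mathcal O(t^n)$ once $j$ exceeds some $J(n)$.

(ii) *The only poles in $z$ are at $\pm3,\pm5,\dots$.* A time slice between the external points cuts an odd number of lines, and irreducibility excludes a single line. One-loop diagrams do not depend on $z$.

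(iii) *Each lattice sum is a polynomial in $t$ and the $\gamma_m$, and $\gamma_2,\gamma_3,\dots$ do not occur before order $t^{\ell+2}$.* Split all edges into single steps. The sum is $t^\ell$ times an average, over independent steps along the tree, of a phase times the indicator that the loops close. The indicator depends only on which steps share an axis and on their relative signs. Inclusion–exclusion over these coincidences, each costing a factor $t$, gives the polynomial. A single coincidence contributes only if it closes a loop. The two steps then cancel on every tree path containing both, so they produce no $\gamma_2$.

(iv) *$\mathcal N$ and $\mathcal D$ are even in $z$,* by exchange of the sublattices combined with time reversal. Also $\mathcal D=0$ at $\lambda=1$, $z=0$, $\mathbf k=0$, because (5) contains $u$ only through $\nabla u$.

At $\lambda=1$ we have $\mathcal D=\varepsilon^2-z^2+\mathcal O(t)$. Its formal zero $z^2=\sum_j w_jt^j$ defines the $w_j$. They are bounded by (ii) and vanish at $\mathbf k=0$ by (iv).

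We turn to the true ground state. Let $\sqrt t\le\lambda<1$, and take $N$ large depending on $Z$ and $\lambda$. Rotate the $B$ spins by $\pi$ about the $y$ axis, call the new components $S^{1},S^2,S^3$, and set $s=(S^1+iS^2)/\sqrt{2S}$. Then

$$H_1=-t\sum_{\langle a,b\rangle}\left(n_an_b/S+s_as_b+s_a^\dagger s_b^\dagger\right).$$

We use Gaussian domination [5]. For real $f$ with zero sum and $T=\sum_xf_xS_x^\alpha$, $\alpha=1,3$, it states that

$$K\ge T-\frac S{2\lambda}\,\big(f,(1-\Gamma)^{-1}f\big). \tag{7}$$

The staggered field is allowed here because it is a real, reflection-symmetric on-site term.

To convert (7) into a tail bound we adapt Herbst's argument [13]. Let $\langle\cdot\rangle_\theta$ denote the expectation in the normalised state $e^{\theta T}\Phi$, which is annihilated by $e^{\theta T}Ke^{-\theta T}$. The Hermitian part of $K-e^{\theta T}Ke^{-\theta T}$ is of second order in $\theta$. For any real $f$ this gives

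$$\langle K\rangle_\theta\le C\theta^2\|f\|_2^2\qquad(|\theta|\,\|f\|_\infty\le1). \tag{8}$$

Take $f=\Gamma^m_{x\,\cdot}-1/N$ with $m\ge1$. The zone average of $\gamma^{2j}$ is $\mathcal O(t^j)$, and that of $(1-\gamma)^{-2}$ is bounded for $d\ge5$. By the Schwarz inequality, both $\|f\|_2^2$ and $(f,(1-\Gamma)^{-1}f)$ are $\mathcal O(t^m)$. Optimising (7) over multiples of $f$ and using (8) gives $|\langle T\rangle_\theta|\le C|\theta|t^m/\sqrt\lambda$. Now integrate $\partial_\theta\ln\langle e^{2\theta T}\rangle=2\langle T\rangle_\theta$ up to $\theta=\pm t^{-m/4}$. It follows that $|T|\le t^{m/5}$ except with *negligible* probability, meaning smaller than any power of $t$.

The spatial means $\bar S^\alpha$ need separate treatment. Rotating the field gives $K\ge cN\bar S^1-NSc^2/[2(1-\lambda)]$ for real $c$. The same integration then shows that $\bar S^1\to0$ in probability as $N\to\infty$. The component $S^2$ follows by rotation about the Néel axis.

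Let $M(h)\ge0$ be the ground-state expectation of $\bar S^3$. Comparison with the ground state in the field $h/2$ shows that any state with $\langle K\rangle=eN$ has $\langle\bar S^3\rangle\ge M(h/2)-2e/(1-\lambda)$. Using (8) with $f=1$ and integrating over small negative $\theta$, we find $\bar S^3\ge M(h/2)-o(1)$ with probability tending to one.

On the other hand, $\langle H\rangle$ does not exceed its Néel value $-NS/2$. With the bounds already obtained, this yields $S^2\le\langle(\bar S^3)^2\rangle+Ct^{1/5}$. Since $\bar S^3$ is asymptotically non-negative, $M(h)\ge S-Ct^{1/5}$, and the same holds at $h/2$. Altogether, except with negligible probability,

$$|(\Gamma^mS^{1,2})_x|\le Ct^{m/5},\qquad(\Gamma n)_x\le Ct^{1/5}. \tag{9}$$

Next let $P_X$ project on $n_x\ge1$ for all $x$ in a set $X$ of $m$ sites, and put $\pi_m=\max_X\|P_X\Phi\|$. For $O=\prod_{x\in X}s_x$ we have $O^\dagger O\ge P_X$ and $(K+m)O\Phi=\lambda[H_1,O]\Phi$, where

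$$[H_1,s_x]=s_x(\Gamma n)_x/S+(1-n_x/S)(\Gamma s^\dagger)_x .$$

Neighbours of $x$ inside $X$ contribute at most $Ct\,\pi_{m-2}$. The averages over the other neighbours commute with all operators on $X$ and obey (9). Since $K\ge0$, we obtain $\pi_m\le C(t^{1/5}\pi_{m-1}+t\,\pi_{m-2})$ up to a negligible term. Hence

$$\|P_X\Phi\|\le Ct^{|X|/5}. \tag{10}$$

These bounds replace the missing energy gap. Call $(s_x^\dagger)^is_x^j$, with $0\le i,j\le2S$ and $(i,j)\ne(0,0)$, a *letter*. The letters at $x$ span the on-site operators with zero Néel expectation. A *word* is a product of letters at arbitrary sites. We claim that for every $n$, every word $W$ of bounded length and every sufficiently large fixed $J$,

$$\langle W\rangle=\sum_{j\le J}c_j(W)\lambda^j+\mathcal O(t^n), \tag{11}$$

where $c_j(W)$ are the Taylor coefficients at $\lambda=0$.

A word satisfies $[H_{\rm MF},W]=cW$, with an integer $c$ independent of the positions. The commutator with $H_1$ acts on one letter at a time and averages over a random neighbour $y$ of its site. It produces two kinds of step. In a *hop*, $s_x$ or $s_x^\dagger$ is replaced by $s_y^\dagger$ or $s_y$. In a *split*, one letter stays at $x$ and a second, written to its right, appears at $y$.

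Call a step onto a previously visited site a *collision*. In a history of bounded length, $n$ collisions have probability $\mathcal O(t^n)$. Two further estimates are available.

(a) If $r$ sites carry exactly one letter of $W$, then $\langle W\rangle=\mathcal O(t^{r/10})$. Indeed, $W=WP_X$ or $W=P_XW$ for some $X$ with $|X|\ge r/2$, and (10) applies.

(b) Averaging a word over a long uninterrupted run of hops gives a product of bounded factors. One of them is $(\Gamma^ms)_x$ or its adjoint, with $m$ large. Commuting this factor to the right costs $\mathcal O(t^{m/2})$. By (9), the product applied to $\Phi$ has norm $\mathcal O(t^{m/5})$.

We first eliminate annihilation operators by a spectral filter, in the manner of [14]. Choose a Schwartz function $\psi$ whose transform $\int\psi(\tau)e^{iE\tau}d\tau$ vanishes for $E\ge0$ and equals $1$ at $E=-1,\dots,-2S$. Iterate the identity

$$e^{i\tau K}W\Phi=e^{ic\tau}W\Phi+i\lambda\int_0^\tau e^{ic(\tau-\tau')}e^{i\tau'K}[H_1,W]\Phi\,d\tau',$$

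starting from $W=s_x^j$. Stop a history after $R$ splits or after $R'$ consecutive hops.

In the first case, the squared norm of the averaged remainder is the expectation of a word with $2R+2$ letters, averaged over two independent histories. Either there are many collisions or (a) applies. In the second case (b) applies. Choosing $R$ and then $R'$ large makes all remainder norms $\mathcal O(t^n)$. Integration against $\psi$ annihilates the left side, because $K\ge0$, and leaves

$$s_x^j\Phi=\sum_{\rm histories}\beta\,\lambda^r\,\mathbb E[W]\Phi+\mathcal O(t^n). \tag{12}$$

The sum is finite, $r\ge1$ is the number of steps, the $\beta$ are constants, and $\mathbb E$ averages over the neighbours chosen.

To evaluate $\langle W\rangle$, take its first letter. If it has $j\ge1$, commute it to the right end and apply (12). Merge its remaining factor $(s_x^\dagger)^i$ with the letter that has stayed at $x$, if there is one. If $j=0$, apply the adjoint of (12) on the left. Three kinds of term result:

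- A *commutator term* loses one or two letters and requires two letters on one site.
- A *hop term* moves a letter $s$ or $s^\dagger$ by one or more steps.
- Every other term is a *growth term*, with more letters than before. For $i\ge1$ the merged operator has zero Néel expectation, so it is still a combination of letters.

Repeat until the word is empty, or until there have been $R_1$ growth terms or $R_1'$ consecutive hop terms. All histories then have bounded length. The number of letters minus the number of occupied sites rises only at collisions, by at most one each time, and falls with every commutator term. Suppose a history starts with $r_0$ letters, has fewer than $n$ collisions and is stopped for growth. It then ends with at least $R_1-4(r_0+n)$ singly occupied sites.

For large $R_1$ and then large $R_1'$, the collision bound, (a) and (b) therefore dispose of all stopped histories. The empty words give $\langle W\rangle=Q(\lambda)+\mathcal O(t^n)$, where $Q$ is a polynomial with bounded degree and coefficients.

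To identify $Q$, run the same recursion to order $\lambda^{J'}$ without discarding anything. This is valid for all $0\le\lambda\le1$, and gives the Taylor polynomial with a remainder $\mathcal O(\lambda^{J'})$, uniformly in $Z$ and $N$. Take $J'>2\max(n,\deg Q)$ and $\lambda_0=t^{n/J'}$. On $[\lambda_0,2\lambda_0]$ the two polynomials differ by $\mathcal O(t^n)$. By interpolation, their coefficients of order $j\le J'/2$ differ by $\mathcal O(t^n\lambda_0^{-j})=\mathcal O(t^{n/2})$. Since $n$ is arbitrary, (11) follows.

We can now prove (4). The moments

$$\int\omega^{2p}d\mu_{\mathbf k}=\sum_i\big\langle[A_i^\dagger,L^{2p+1}A_i]\big\rangle,\qquad L=[H_\lambda,\cdot\,],$$

are combinations of words of bounded length whose coefficients have a bounded absolute sum. Thus (11) applies to them, uniformly in $\mathbf k$.

Truncate $\mathcal N$ and $\mathcal D$ at order $J(2n)$ in $\lambda$, and call the results $\mathcal N_J,\mathcal D_J$. By (ii), a product $\Pi$ of factors $z^2-(2m+1)^2$, $m\ge1$, clears their denominators. With the polynomial $\mathcal P(z^2)=\Pi\mathcal D_J$,

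$$\mathcal P^2\chi=\mathcal P\,\Pi\,\mathcal N_J+\mathcal P\,\Pi\left[(\mathcal N-\mathcal N_J)-(\mathcal D-\mathcal D_J)\chi\right]. \tag{13}$$

The first term is a polynomial in $z$. By (i), each $\lambda$-coefficient of the second is $\mathcal O(t^{2n})$ on a large circle. The coefficient of $z^{-2}$ at infinity on the left is $-\int\mathcal P^2d\mu_{\mathbf k}$. So every Taylor coefficient of this integral is $\mathcal O(t^{2n})$, and by (11) so is the integral itself.

At $\lambda=1$ and $\omega\le2$ we have $|\mathcal P(\omega^2)|\ge c|\omega^2-\Omega_n|-\mathcal O(t^n)$ with $c>0$. This gives the first bound in (4). Modulo $t^2$, both $\mathcal N$ and $\mathcal D$ are already polynomials in $z$, so no factor $\Pi$ is needed. The same argument with $\mathcal P=\varepsilon^2-z^2+\mathcal O(t)$ then gives the second bound. The total weight follows from (6) and (11) at lowest order. This completes the proof.

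To calculate the $w_j$, set $\lambda=1$ and regroup the diagrams by normal ordering $V$ in the ground state of $H_0$. This gives Oguchi's factor [1],

$$H=\Big(1+\frac\zeta{2S}\Big)(H_0+g\,{:}V{:})+\text{const},\qquad g=\frac1{S+\zeta/2}, \tag{14}$$

where $\zeta$ is the zone average of $1-\varepsilon$:

$$\zeta=\tfrac12t+\tfrac38t^2+\tfrac9{16}t^3+\mathcal O(t^4).$$

The remaining self-energy is $\mathcal O(t^2)$. Let $r_x$ be the plane-wave solution of $(1-\varepsilon\sigma-\Gamma)r=0$ with $|r_a|^2-|r_b|^2=1$, and put $l=r^*$. Expanding the determinant gives, per unit cell,

$$\omega^2=\Big(1+\frac\zeta{2S}\Big)^2\left[\varepsilon^2+2\varepsilon\,(l|\Sigma(\varepsilon)|r)\right]+\mathcal O(t^4). \tag{15}$$

By (iii), the $t^4$ coefficient of the omitted terms depends on $\mathbf k$ only through $\gamma$.

We abbreviate

$$\varepsilon_\pm=\tfrac12(1\pm\varepsilon),\quad q=\tfrac12\gamma^2=2\varepsilon_+\varepsilon_-,\quad v=1+\varepsilon_-,\quad\kappa=8+\gamma^2,\quad\phi_{ab}=r_a-r_b .$$

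Then $(\Gamma l)_a=2\varepsilon_-l_a$ and $(\Gamma l)_b=2\varepsilon_+l_b$. Averaged over directions, $l_x\phi_{ab}$ equals $\varepsilon_+$ at $x=a$ and $\varepsilon_-$ at $x=b$. It equals $q$ one step from either site, and $\gamma^2\varepsilon_+$ or $\gamma^2\varepsilon_-$ two steps from $a$ or $b$, respectively.

The external legs couple to

$$O_r=t\sum\phi_{ab}\,\bar u_a\bar u_b\nabla u,\qquad O_l=\frac t2\sum(l_a\bar u_b+l_b\bar u_a)(\nabla u)^2 .$$

If the orderings with $O_r$ earlier than $O_l$ contribute $\Psi(\varepsilon)$, sublattice symmetry makes the total $\Psi(\varepsilon)-\Psi(-\varepsilon)$.

Consider first two loops. For $\tau>0$ the propagators are $e^{-\tau}$ times $G_+$ within $A$, $G_-$ within $B$, and $F$ between the sublattices. For $\tau<0$, $G_+$ and $G_-$ are exchanged. Their Fourier transforms are $(1\pm\varepsilon)e^{(1-\varepsilon)\tau}/2\varepsilon$ and $\gamma e^{(1-\varepsilon)\tau}/2\varepsilon$. Hence

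$$G_+=1+\tfrac{1+2\tau}4\Gamma^2+\dots,\quad G_-=\tfrac14\Gamma^2+\tfrac{3+2\tau}{16}\Gamma^4+\dots,\quad F=\tfrac12\Gamma+\tfrac{1+\tau}4\Gamma^3+\dots$$

Wick's theorem gives $\Psi_2=-g^2\int_0^\infty e^{-2v\tau}I\,d\tau$ with

$$I=t\sum_{\langle a',b'\rangle}D_1D_2\,(l_{a'}D_3+l_{b'}D_4)\,\phi_{ab}, \tag{16}$$

averaged over the direction of the bond $ab$. Here

$$D_1=G_+^{aa'}-F^{ab'},\quad D_2=F^{a'b}-G_-^{bb'},\quad D_3=F^{ab'}-G_+^{bb'},\quad D_4=G_-^{aa'}-F^{a'b}.$$

We need $\Gamma^2_{xx}=t$, and $\Gamma^3_{ab}=\Gamma^4_{xx}=3t^2+\mathcal O(t^3)$. Also $\Gamma^2$ equals $2t^2$ across a plaquette and $t^2$ for two collinear steps. To relative order $t$, put

$$f_0=1+\tfrac{2\tau-1}4t,\quad f_1=\tfrac t4\big(1+\tfrac{3+6\tau}4t\big),\quad f_2=\tfrac t2\big(1+\tfrac{1-\tau}2t\big),\quad f_3=\tfrac t2\big(1+\tfrac{1+3\tau}2t\big).$$

Six positions of the second bond contribute; all others give $\mathcal O(t^5)$. The symbol $\sim$ denotes adjacency.

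| Position | $D_1,D_2,D_3,D_4$ | $I$ through $t^3$ | Coefficient of $-t^4(1-\gamma_2)/16\varepsilon$ |
|---|---|---|---|
| same bond | $f_0,f_1,-f_0,-f_1$ | $-tf_0f_1(f_0\varepsilon_++f_1\varepsilon_-)$ | $0$ |
| $a'=a$ only | $f_0,f_3,f_2,-f_1$ | $f_0f_3[(1-t)f_2\varepsilon_+-f_1(q-t\varepsilon_-)]$ | $\varepsilon_-$ |
| $b'=b$ only | $-f_2,f_1,-f_0,-f_3$ | $f_1f_2[f_0(q-t\varepsilon_+)+f_3\varepsilon_-]$ | $(1+2\tau)\varepsilon_+$ |
| disjoint, $b'\sim a$ only | $-\frac t2,-\frac{t^2}2,\frac t2,\mathcal O(t^2)$ | $t^3\gamma^2\varepsilon_+/8$ | $q$ |
| disjoint, $a'\sim b$ only | $\frac{1+2\tau}2t^2,\frac t2,\mathcal O(t^2),-\frac t2$ | $-t^3(1+2\tau)\gamma^2\varepsilon_-/8$ | $(1+2\tau)q$ |
| plaquette | $-f_2,f_3,f_2,-f_3$ | $0$ | $2$ |

The last column comes from collinear steps, which have relative frequency $t$ and average phase $\gamma_2$. They halve $\Gamma^2$ in rows two to five and are excluded from row six.

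The terms of order $t^2$ cancel, which confirms (1). The rest sum to

$$I=\frac{t^3}8\left[\varepsilon_--2(1+\tau)\varepsilon_+-2\tau q+\gamma^2\varepsilon_+-(1+2\tau)\gamma^2\varepsilon_-\right]-\frac{t^4(1-\gamma_2)}{16\varepsilon}\left[3+\gamma^2+\tau(1+\varepsilon+\gamma^2)\right], \tag{17}$$

apart from $t^4$ terms depending on $\mathbf k$ only through $\gamma$, and higher orders. The third-order part is

$$\Psi_2=-g^2t^3\Big(\frac{v^2}2-2v+\frac{41}{16}-\frac7{8v}-\frac3{8v^2}\Big). \tag{18}$$

At three loops only the leading order is needed. In the estimate (i), closing a plaquette costs an extra factor $t$. So does a line with two or more hops, unless it replaces an on-site line forbidden by its step function. The lattice may therefore be treated as a tree.

Let $\xi_a,\eta_b$ create magnons of unit energy, with annihilators $\partial_a,\partial_b$, and put $\hat\xi=\frac12\Gamma\xi$, $\hat\eta=\frac12\Gamma\eta$. The required contractions are reproduced by

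$$u_a=\partial_a+\hat\eta_a,\quad u_b=\eta_b+\tfrac12(\Gamma\partial)_b,\quad\bar u_a=\xi_a+\tfrac12(\Gamma\partial)_a,\quad\bar u_b=\partial_b+\hat\xi_b .$$

With all three operators normal ordered, the time integrations give

$$\Psi_3=g^3\left[\frac{\langle O_lVO_r\rangle}{4v^2}+\frac{\langle VO_lO_r\rangle+\langle O_lO_rV\rangle}{8v}\right]. \tag{19}$$

Substitution shows that the middle operator acts by the following rules, where $a\sim b$. Its other terms contribute only in order $t^4$.

$$\begin{aligned}
V:&\quad \xi_a^2\to\xi_a(\Gamma\hat\xi)_a, &&\xi_a\eta_b\to t\xi_a(\hat\eta_a-\eta_b)-\tfrac{t^2}2\textstyle\sum_{c\sim b}\xi_c(\hat\eta_c-\eta_b),\\
O_l:&\quad \eta_b\to\varepsilon_+l_b\eta_b^2, &&\xi_a\to t\xi_a\textstyle\sum_{b'\sim a}l_{b'}(\hat\eta_a-\eta_{b'}),\\
O_r:&\quad \eta_b^2\to-t\varepsilon r_b\eta_b, &&\xi_a\eta_b\to t\phi_{ab}\xi_a-\tfrac{t^2}2\textstyle\sum_{c\sim b}\phi_{cb}\xi_c .
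\end{aligned}$$

The next two tables list the coefficient of each monomial in the ket and the value of each bra on it. The sites are distinct and lie on the path $b'\sim a\sim b\sim a'$. A monomial on $m+1$ sites occurs $Z^m$ times per cell, counting ordered choices. Put $l_\Sigma=l_a+l_{a'}$.

| | $\xi_a^2\eta_b$ | $\xi_a\xi_{a'}\eta_b$ | $\xi_a\xi_{a'}\eta_{b'}$ |
|---|---|---|---|
| $O_r\vert0\rangle$ | $t^2(\varepsilon r_a-2\phi_{ab})/4$ | $-t^2\phi_{ab}/2$ | $t^3\phi_{ab}/4$ |
| $\langle0\vert O_l$ | $tvl_a$ | $t^2(\varepsilon_+l_b-l_\Sigma)/2$ | $-t^3l_b/4$ |
| $\langle0\vert O_lV$ | $-t^2vl_a/2$ | $t^3[(4+\varepsilon_-)l_\Sigma-6\varepsilon_+l_b]/4$ | $\mathcal O(t^4)$ |
| $\langle0\vert VO_l$ | $t^2(\varepsilon_+l_b-2\varepsilon_-l_a)$ | $t^3(\varepsilon_-l_\Sigma-3\varepsilon_+l_b)/4$ | $\mathcal O(t^4)$ |

| | $\xi_a^2\eta_b^2$ | $\xi_a\xi_{a'}\eta_b^2$ | $\xi_a^2\eta_b\eta_{b'}$ | $\xi_a\xi_{a'}\eta_b\eta_{b'}$ |
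|---|---|---|---|---|
| $V\vert0\rangle$ | $t^2/4$ | $t^2/4$ | $-3t^3/16$ | $-t^3/4$ |
| $\langle0\vert V$ | $t^2$ | $-3t^3/4$ | $t^2$ | $-t^3/4$ |
| $\langle0\vert O_lO_r$, averaged | $t^2v(4\varepsilon_+-q)$ | $t^3(\frac34q-3v\varepsilon_+)$ | $4t^2v\varepsilon_+$ | $-t^3\varepsilon_+(1+q+v)/2$ |

Larger clusters contribute $\mathcal O(t^4)$. The rows with one operator follow directly from (5) and the definitions of $O_l,O_r$. The others follow from the rules. For example, let $V$ act on $\xi_a\eta_b$ in $\xi_a\xi_{a'}\eta_b$. The two terms of the rule give $t^3(l_\Sigma-\varepsilon_+l_b)/2$ and $t^3(\varepsilon_-l_{a'}-\varepsilon_+l_b)/4$. Adding the terms with $a\leftrightarrow a'$ gives the tabulated entry.

Summing the products of bra and ket entries, we find

$$\begin{aligned}
\langle O_lVO_r\rangle&=-t^3\varepsilon_+(3+2\varepsilon_-+2\varepsilon_-^2)/8,\\
\langle VO_lO_r\rangle&=3t^3\varepsilon_+^2\varepsilon_-/4,\\
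\langle O_lO_rV\rangle&=-t^3\varepsilon_+(1+\varepsilon_-+3\varepsilon_-^2)/4,
\end{aligned}$$

and therefore

$$\Psi_3=g^3t^3\Big(\frac{3v^2}{16}-\frac{3v}4+\frac{31}{32}-\frac{11}{32v}-\frac3{16v^2}\Big). \tag{20}$$

One three-loop diagram remains: the Hartree–Fock loop whose line carries the two-loop self-energy. By (5) and sublattice symmetry it equals $-\frac12g\varepsilon\,\delta\langle H_0\rangle$. The second-order ground-state energy per cell is $E_2=-g^2\langle VV\rangle/4=g^2t^3/64$, from the last table. Rescaling $H_0$ rescales $E_2$ inversely, so $\delta\langle H_0\rangle=-E_2$. The diagram thus adds $g^3t^3\varepsilon/128$.

In forming $\Psi(\varepsilon)-\Psi(-\varepsilon)$, the powers $v^2$, $v$, $v^{-1}$, $v^{-2}$ become $-3\varepsilon$, $-\varepsilon$, $4\varepsilon/\kappa$, $48\varepsilon/\kappa^2$. Equations (14), (15), (18) and (20) now give the position of the line:

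$$\boxed{\ \omega(\mathbf k)=\sqrt{1-\gamma^2}\left[1+\frac1{4SZ}+\frac3{16SZ^2}+\frac{c_3(\gamma)}{Z^3}+\mathcal O(Z^{-4})\right]\ } \tag{21}$$

with $\kappa=8+\gamma^2$ and

$$c_3=\frac9{32S}+\frac1{S^2}\Big(-\frac12+\frac7{2\kappa}+\frac{18}{\kappa^2}\Big)+\frac1{S^3}\Big(\frac{25}{128}-\frac{11}{8\kappa}-\frac9{\kappa^2}\Big). \tag{22}$$

The relative error in (21) is uniform in $\mathbf k$, because each $w_j$ vanishes at $\mathbf k=0$ and $1-\gamma_m\le m^2(1-\gamma)$. The velocity renormalisation is

$$Z_c=1+\frac1{4SZ}+\frac3{16SZ^2}+\Big(\frac9{32S}+\frac1{9S^2}-\frac{79}{1152S^3}\Big)\frac1{Z^3}+\mathcal O(Z^{-4}). \tag{23}$$

For every $S$, $c_3$ increases strictly from the zone centre to the boundary. The change of shape expected in [7] therefore occurs in third order. For $S=1/2$ the double poles of the two-loop and three-loop terms cancel, leaving

$$c_3=\frac18+\frac3{8+\gamma^2},\qquad Z_c=1+\frac1{2Z}+\frac3{8Z^2}+\frac{11}{24Z^3}+\mathcal O(Z^{-4}).$$

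The new term raises $Z_c$ from $1.148$ to $1.156$ for $Z=4$, and from $1.094$ to $1.096$ for $Z=6$. The series estimates are $1.178(2)$ and $1.104(1)$ [4]. The formula of Krüger and Schuck has $5/8$ in place of $3/8$ [7]. By (4), it misses the spectral line in *every* sufficiently large dimension.

Through third order the dispersion is flat on the zone boundary $\gamma=0$. By (iii), diagrams with three or more loops cannot change this in fourth order, and the one-loop term (14) is flat. The second term of (17) is therefore the only source of a dispersion there. Integrating it gives

$$w_4=\tilde w_4(\gamma)+\frac{1-\gamma_2}{2S^2}\left[1-\frac{2(10-\gamma^2)}{(8+\gamma^2)^2}\right],$$

where $\tilde w_4$ depends on $\mathbf k$ only through $\gamma$. On the zone boundary,

$$\omega(\mathbf k)=\text{const}+\frac{11}{32S^2Z^4}\,\frac1d\sum_{i=1}^d\sin^2k_i+\mathcal O(Z^{-5}). \tag{24}$$

To this order the maximum lies at $(\pi/2,\dots,\pi/2)$, and for even $d$ the minima lie at $(\pi,0,\dots,\pi,0)$ and its permutations. This has the sign of the dip at $(\pi,0)$ on the square lattice [3,4], although at $Z=4$ the leading term is much smaller than that dip.

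In conclusion, the $1/Z$ expansion of the spin wave dispersion is asymptotic to all orders for the isotropic antiferromagnet at every fixed spin. The line it locates carries all but $\mathcal O(Z^{-2})$ of the energy-weighted spectrum and is narrower than any power of $1/Z$. It is thus resolved for all $\varepsilon\ge Z^{-p}$, with any fixed $p$, which includes the linear regime defining $Z_c$. Its position is given through third order by (21) and (22), and its leading zone-boundary dispersion by (24). We have not shown that the series converges or that the line is an exact pole at fixed $Z$, and the function $\tilde w_4$ remains to be calculated.
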